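\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1\Vert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On an Elementary Proof of Global Attraction to Solitary Waves\\
for the Klein--Gordon Field with a Point Nonlinearity}
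\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}
A.\,I.~Komech and A.\,A.~Komech proved that all finite energy solutions of the
one-dimensional Klein--Gordon equation with a $\mathbf{U}(1)$-invariant
polynomial point nonlinearity approach the set of solitary waves in local energy
seminorms. We give a short proof of their theorem. It rests on the conservation
of momentum away from the oscillator and on the maximum principle in a half-disc,
and it also covers entire nonlinearities.
\medskip

\noindent{\bf R\'esum\'e.}
{\sc Une preuve \'el\'ementaire de l'attraction globale pour le champ de
Klein--Gordon avec une non-lin\'earit\'e ponctuelle.}
Nous donnons une d\'emonstration courte du th\'eor\`eme de Komech et Komech sur
l'attraction vers les ondes solitaires. Elle repose sur la conservation de
l'impulsion hors de l'oscillateur et sur le principe du maximum dans un
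demi-disque, et s'\'etend aux non-lin\'earit\'es enti\`eres.

\section{Introduction}

A Hamiltonian field on an unbounded domain can have a small global attractor,
because energy which has escaped to infinity is invisible to local seminorms.
Komech and Komech \cite{KK06,KK07} proposed this as a dynamical picture of Bohr's
transitions, with the solitary waves $\phi(x)e^{-i\omega t}$ in the role of
quantum stationary states. Their model is the equation
\begin{equation}\label{KG}
\ddot\psi(x,t)=\psi''(x,t)-m^2\psi(x,t)+\delta(x)F(\psi(0,t)),
\qquad x\in\R,\quad m>0,
\end{equation}
for a complex field $\psi$, understood in the sense of distributions. Here
$\dot\psi=\partial_t\psi$ and $\psi'=\partial_x\psi$. They showed that if $F$ is
$\mathbf{U}(1)$-invariant, polynomial and not linear, with a confining potential,
then the solitary waves attract every finite energy solution. The purpose of this
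note is to prove that theorem, in the same topology, by elementary means.
The earlier work closest to ours is the following.
\smallskip

\noindent{\it i})
The theorem is stated in \cite{KK06} and proved in \cite{KK07}. The proof uses
the decay of the free Green function, the Fourier--Laplace transform, the absolute
continuity of the time spectrum outside $[-m,m]$, quasimeasures, and the Titchmarsh
convolution theorem.

\noindent{\it ii})
The most concise complete proof known to us is that of Komech and Kopylova
\cite[Section~5]{KKo20}, \cite[Chapter~3]{KKo22}. It still goes through the
limiting absorption principle, a nonlinear analogue of Kato's theorem, a spectral
representation of the solution, and the Titchmarsh theorem. For variants of this
scheme see \cite{KK08,Kop17}. Comech \cite{Com19} carried its last step over to
translation-invariant equations with polynomial and some algebraic nonlinearities.

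\noindent{\it iii})
Virial identities have been used to prove local energy decay since Morawetz
\cite{Mor68}; for one dimension see Kowalczyk, Martel and Mu\~noz \cite{KMM17}.
Palacios and Pusateri \cite{PP24} combine them, including the momentum functional
used below, with cutoffs in the \emph{spatial} frequency, for small perturbations
of a soliton.
\smallskip

We keep the plan of \cite{KK06,KK07}: pass to omega-limit trajectories, confine
their spectrum to $[-m,m]$, and use a spectral inclusion to shrink it to a point.
What changes is the way each step is proved. The linear theory in {\it i}) and
{\it ii}) is replaced by one virial identity with a cutoff in the \emph{time}
frequency, so that no formula for the solution is needed. The Titchmarsh theorem
is replaced by Lemma~\ref{cancel}, which is proved in a few lines. The argument
for that lemma is classical. It is Nevanlinna's half-disc proof of the
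Phragm\'en--Lindel\"of principle (see \cite{Lev96}), and the same circle of ideas
underlies the complex-variable proofs of Titchmarsh's theorem, such as \cite{Ran20}.
We quote only textbook facts of Fourier and complex analysis.

\section{Main Results}

We write $\Psi(t)=(\psi(\cdot,t),\dot\psi(\cdot,t))$ and prescribe $\Psi(0)=\Psi_0$.

\begin{definition}
Let $\E=H^1(\R)\oplus L^2(\R)$. For $R>0$ put
\[
\norm{(\psi,\pi)}_{\E,R}^2=\int_{-R}^R\big(|\psi'|^2+|\psi|^2+|\pi|^2\big)\,dx .
\]
The norm of $\E$ corresponds to $R=\infty$. When $\E$ carries the topology of the
seminorms with $R<\infty$, we denote it by $\E_F$.
\end{definition}

The force is $F=-\nabla U$, where $U\in C^2(\C)$ is real, $\C$ is identified with
$\R^2$, and
\begin{equation}\label{below}
U(\psi)\ge A-B|\psi|^2\qquad\text{for some } A\in\R,\quad 0\le B<m.
\end{equation}
The following statement is from \cite{KK06,KK07}. To keep the note self-contained,
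we prove it in the Appendix.

\begin{theorem}\label{wp}
Under \eqref{below}, each $\Psi_0\in\E$ determines exactly one solution
$\Psi\in C(\R,\E)$ of \eqref{KG}, and $\sup_t\norm{\Psi(t)}_\E<\infty$.
\end{theorem}

\begin{definition}
A solution $\phi(x)e^{-i\omega t}$ of \eqref{KG} with $\phi\in H^1(\R)$ is called a
solitary wave. The states $(\phi,-i\omega\phi)$ of these waves, zero included, form
the solitary manifold $\bS\subset\E$.
\end{definition}

\begin{theorem}\label{main}
Assume \eqref{below}, and let $F(\psi)=a(|\psi|^2)\psi$, where $a$ is a nonconstant
entire function which is real on $\R$. Then, for all initial data $\Psi_0\in\E$,
\[
\Psi(t)\longrightarrow\bS\quad\text{in }\E_F,\qquad t\to\pm\infty .
\]
This holds in particular for
\begin{equation}\label{poly}
U(\psi)=\sum_{n=0}^N u_n|\psi|^{2n},\qquad u_n\in\R,\quad u_N>0,\quad N\ge2 .
\end{equation}
\end{theorem}

The case \eqref{poly}, in which $U$ is bounded below and
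$a(s)=-2\sum_{n\ge1} nu_ns^{n-1}$, is the main theorem of \cite{KK06,KK07}. Those
papers require $F$ to be polynomial, and \cite{KK07} leaves open whether this is
necessary. Our argument applies unchanged to potentials such as
$U(\psi)=1-\cos|\psi|$.

\begin{remark}
The proof must use the behavior of $a$ off the real axis. Indeed, let
$0<3\omega<m$ and $\kappa_n=\sqrt{m^2-n^2\omega^2}$. The formula
\[
F(c^3+c/4)=2\kappa_1c+\tfrac12\kappa_3(4c^3-3c),\qquad c\in\R,
\]
defines an odd real-analytic function on $\R$. Thus $F(\psi)=a(\psi^2)\psi$ with $a$
real-analytic and nonconstant on $[0,\infty)$, and \eqref{below} holds because
$a(\infty)=2\kappa_3<2m$. Taking $c=\cos\omega t$, one sees that
$e^{-\kappa_1|x|}\cos\omega t+\frac14e^{-\kappa_3|x|}\cos3\omega t$ solves \eqref{KG}.
This periodic solution does not approach $\bS$, whose profiles are single
exponentials $Ce^{-\kappa|x|}$.
\end{remark}

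\noindent{\bf Strategy of the proof of Theorem~\ref{main}}
For $x\ne0$ the momentum flux is $|\dot\psi|^2+|\psi'|^2-m^2|\psi|^2$. Its integral
over time is bounded, since each half-line holds only a bounded amount of momentum.
On time frequencies $|\omega|\ge\mu>m$ the flux is coercive. The part of the solution
carried by these frequencies therefore decays locally
(Section~\ref{sec-decay}).

The remaining part is smooth in $t$, and hence in $x\neq0$. So the time shifts of the
solution converge strongly, along subsequences, to trajectories with spectrum in
$[-m,m]$ (Section~\ref{sec-limit}).

The value $z(t)$ of such a trajectory at the oscillator is an entire function, and
$a(|z|^2)z$ grows no faster than $z$ in imaginary directions. We cancel $z$ and apply
Liouville's theorem (Section~\ref{sec-spectral}).

\section{Decay of the Dispersive Component}\label{sec-decay}

All convolutions are taken in $t$. We write $\tilde g(\omega)=\int e^{i\omega t}g(t)\,dt$,
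and $\Spec g=\supp\tilde g$ for a bounded function $g$. A \emph{filter} is a Schwartz
function $\rho(t)$ with $\tilde\rho=1$ in a neighborhood of $[-m,m]$.

Let $X$ be the space of functions $v$ such that $(v,\dot v):\R\to\E$ is continuous and
bounded, and $\ddot v=v''-m^2v$ for $x\ne0$. It is invariant under convolution with
Schwartz functions, and it contains our solution $\psi$ by Theorem~\ref{wp}. We
abbreviate $\norm{v(t)}_R=\norm{(v,\dot v)(t)}_{\E,R}$.

\begin{lemma}
Let $v\in X$, $R>0$, and let $h(t)$ be a real Schwartz function. Then
\begin{gather}
\int_\R h(t)\int_{-R}^R\big(|\dot v|^2+|v'|^2-m^2|v|^2\big)\,dx\,dt
\le R\,\norm{\dot h}_{L^1}\sup_t\norm{(v,\dot v)(t)}_\E^2,\label{virial}\\
\norm{v(t)}_R^2\le C\int_{t-1}^{t+1}\norm{v(s)}_{R+1}^2\,ds,
\qquad t\in\R,\label{trace}
\end{gather}
where $C$ depends only on $m$.
\end{lemma}

\begin{proof}
Both inequalities pass to the limit under mollification in $t$. We may therefore assume
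that all $t$-derivatives of $v$ are bounded and continuous with values in $H^1(\R)$. By
the equation, the same is then true with values in $H^2$ of each half-line, which
justifies the computations below.

For $x\ne0$ the equation gives the momentum law
\begin{equation}\label{momentum}
\partial_t\,2\Re(\dot v\,\overline{v'})
=\partial_x\big(|\dot v|^2+|v'|^2-m^2|v|^2\big).
\end{equation}
Multiply it by $h(t)w(x)$, where $w(x)=\max(-R,\min(x,R))$, and integrate by parts in
each half-plane $\pm x>0$. There is no boundary term at $x=0$, since $w(0)=0$. Hence the
left side of \eqref{virial} equals $\iint\dot h\,w\,2\Re(\dot v\,\overline{v'})\,dx\,dt$,
and \eqref{virial} follows.

Next, let $x>0$. The characteristics $s\mapsto(x+s,t\mp s)$, $s\ge0$, avoid the
oscillator, and along them $\frac{d}{ds}(\dot v\pm v')=\pm m^2v$. The inequality
$|k(0)|\le\int_0^1(|k|+|dk/ds|)\,ds$ thus gives
\begin{align*}
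|\dot v\pm v'|(x,t)&\le\int_0^1\big(|\dot v\pm v'|+m^2|v|\big)(x+s,t\mp s)\,ds,\\
|v|(x,t)&\le\int_0^1\big(|v|+|\dot v|\big)(x,t+s)\,ds .
\end{align*}
Square these bounds and integrate over $0<x<R$. The interval $-R<x<0$ is symmetric, and
we obtain \eqref{trace}.
\end{proof}

\begin{proposition}\label{decay}
Let $\psi\in X$ and let $\rho$ be a filter. Then $v=\psi-\rho*\psi$ satisfies
$\norm{v(t)}_R\to0$ as $t\to\pm\infty$, for every $R>0$.
\end{proposition}

\begin{proof}
Choose $\mu>m$ with $\tilde\rho=1$ on $[-\mu,\mu]$, and a real Schwartz function $\theta$
with $\theta(0)=1$ and $\Spec\theta\subset[-1,1]$. Put $\theta_\ve(t)=\theta(\ve t)$ for
$0<\ve<(\mu-m)/2$. Below, $\norm{\cdot}$ is the norm in $L^2((-R,R)\times\R)$, and
constants do not depend on $\ve$.

For $h=\theta_\ve^2$ the norm $\norm{\dot h}_{L^1}$ is independent of $\ve$. So
\eqref{virial} yields
\begin{equation}\label{flux}
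\norm{\theta_\ve\dot v}^2+\norm{\theta_\ve v'}^2\le m^2\norm{\theta_\ve v}^2+C .
\end{equation}
The spectrum of $v(x,\cdot)$ lies in $|\omega|\ge\mu$, so that of $\theta_\ve v(x,\cdot)$
lies in $|\omega|\ge\mu-\ve$. Also $\norm{\dot\theta_\ve v}\le C\sqrt\ve$, because $v$ is
bounded. By Plancherel's theorem and \eqref{flux},
\[
(\mu-\ve)\norm{\theta_\ve v}\le\norm{\partial_t(\theta_\ve v)}
\le\norm{\theta_\ve\dot v}+\norm{\dot\theta_\ve v}\le m\norm{\theta_\ve v}+C' .
\]
Thus $\norm{\theta_\ve v}$ stays bounded as $\ve\to0$, and so does the left side of
\eqref{flux}. By Fatou's lemma, $\int_\R\norm{v(t)}_R^2\,dt<\infty$ for every $R$. Now
apply \eqref{trace}.
\end{proof}

\section{Omega-Limit Trajectories}\label{sec-limit}

\begin{proposition}\label{limit}
Every sequence $s_j$ with $|s_j|\to\infty$ has a subsequence for which there is a bounded
continuous solution $\beta$ of \eqref{KG} such that:
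\begin{enumerate}
\item[(i)] $\beta=\rho*\beta$ for every filter $\rho$;
\item[(ii)] the state $(\beta,\dot\beta)|_{t=0}$ belongs to $\E$ and is the limit of
$\Psi(s_j)$ in $\E_F$.
\end{enumerate}
\end{proposition}

\begin{proof}
The bound of Theorem~\ref{wp} and the inequality
\begin{equation}\label{sobolev}
\norm{\varphi}_{L^\infty}^2\le\norm{\varphi}_{L^2}\norm{\varphi'}_{L^2},
\qquad\varphi\in H^1(\R),
\end{equation}
applied to $\psi(\cdot,t)$ and to $\psi(\cdot,t)-\psi(\cdot,s)$, show that $\psi$ is bounded
and uniformly $\frac12$-H\"older in $t$. It is also uniformly $\frac12$-H\"older in $x$. By
the Arzel\`a--Ascoli theorem, a subsequence of $\psi_j(x,t)=\psi(x,t+s_j)$ converges locally
uniformly on $\R^2$ to a bounded function $\beta$. This is enough to pass to the limit in
\eqref{KG}.

Let $\rho$ be a filter. By dominated convergence, $d_j=\rho*(\psi_j-\beta)$ and all its
$t$-derivatives tend to zero locally uniformly. By Proposition~\ref{decay},
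$\psi_j-\rho*\psi_j\to0$ pointwise. This proves (i), and then
\[
\psi_j-\beta=(\psi_j-\rho*\psi_j)+d_j .
\]
For $x\neq0$ we have $d_j''=\ddot d_j+m^2d_j$. Hence $d_j(\cdot,0)\to0$ in $C^2[0,R]$ and
in $C^2[-R,0]$, and so $\norm{d_j(0)}_R\to0$. Together with Proposition~\ref{decay}, this
gives $\norm{(\psi_j-\beta)(0)}_R\to0$ for every $R$. The limit state lies in $\E$, since
each of its seminorms is at most $\sup_t\norm{\Psi(t)}_\E$.
\end{proof}

\section{Nonlinear Spectral Analysis}\label{sec-spectral}

Fix $\beta$ as in Proposition~\ref{limit}, and put $z(t)=\beta(0,t)$, $f(t)=F(z(t))$. The
support of $\tilde\rho$ can be taken arbitrarily close to $[-m,m]$, so (i) implies
$\Spec z\subset[-m,m]$. The next lemma is the spectral inclusion of \cite{KK07}. We obtain it
by reflection, which needs no special treatment of the thresholds $\omega=\pm m$.

\begin{lemma}\label{inclusion}
$\Spec f\subset\Spec z$, and $\Spec\beta(x,\cdot)\subset\Spec z$ for every $x\in\R$.
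\end{lemma}

\begin{proof}
Let $\tilde\chi\in C_0^\infty(\R\setminus\Spec z)$ and $v=\chi*\beta$. Then $v$ and its
$t$-derivatives are bounded and continuous, $v(0,t)=0$, and $v''=\ddot v+m^2v$ for $x\ne0$.
Hence the odd extension $w$ of $v|_{x>0}$ solves the free Klein--Gordon equation on all of
$\R^2$. Its Fourier transform in $(x,t)$ is thus supported on $\omega^2=\xi^2+m^2$. By (i),
it is also supported in $|\omega|\le m$. Only the two points $(\xi,\omega)=(0,\pm m)$ remain,
so $w$ is a polynomial in $x$. Being bounded and odd, it vanishes.

The same argument applies to $x<0$. Thus $\chi*\beta=0$, and \eqref{KG} gives $\chi*f=0$.
Since $\chi$ was arbitrary, both inclusions follow.
\end{proof}

We now let time be complex, $\zeta=t+iy$, and write $\C^+=\{y\ge0\}$. We use the
Paley--Wiener theorem in the following standard form (\cite[Theorem~7.3.1]{Hor90} combined
with the Phragm\'en--Lindel\"of principle). A bounded continuous function $q$ on $\R$ with
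compact spectrum extends to an entire function, and for $\gamma\in\R$,
\begin{equation}\label{PW}
\Spec q\subset(-\infty,\gamma]
\quad\Longleftrightarrow\quad
e^{i\gamma\zeta}q(\zeta)\ \text{ is bounded in }\C^+ .
\end{equation}

\begin{lemma}\label{cancel}
Let $g$ and $W$ be entire. Suppose that $g$ is bounded in $\C^+$, but is not $O(e^{-cy})$
there for any $c>0$. If $W$ is bounded on $\R$ and $Wg$ is bounded in $\C^+$, then $W$ is
bounded in $\C^+$.
\end{lemma}

\begin{proof}
After multiplying $W$ and $g$ by small constants, we have $|W|\le1$ on $\R$ and
$|g|,|Wg|\le1$ in $\C^+$. Then $\log^+|W|\le-\log|g|$ in $\C^+$. Let $h_R$ be the harmonic
function in the half-disc $\{|\zeta|<R,\ y>0\}$ with boundary values $\log^+|W|$. Since
$\log|W|$ and $\log|g|$ are subharmonic, the maximum principle gives
\begin{equation}\label{sandwich}
\log|W|\le h_R\le-\log|g|
\end{equation}
in the half-disc. As $h_R$ vanishes on the diameter, Poisson's formula for its odd extension
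reads
\[
h_R(\zeta)=\frac{2y}{\pi}\int_0^\pi
\frac{R\,(R^2-|\zeta|^2)}{|Re^{i\vartheta}-\zeta|^2\,|Re^{-i\vartheta}-\zeta|^2}\,
\log^+|W(Re^{i\vartheta})|\,\sin\vartheta\,d\vartheta .
\]
For fixed $\zeta$ and $R\to\infty$, the fraction under the integral is $(1+o(1))/R$ uniformly
in $\vartheta$. So $h_R(\zeta)=(1+o(1))\,c_R\,y$, where $c_R\ge0$ does not depend on $\zeta$.
With $c=\liminf c_R\in[0,\infty]$, we get from \eqref{sandwich}
\[
\log|W(\zeta)|\le cy\le-\log|g(\zeta)|,\qquad y>0 .
\]
The second inequality forces $c=0$, and then the first gives $|W|\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{limit}, it is enough to show that $\beta(x,t)=\phi(x)e^{-i\gamma t}$ for
some real $\gamma$. Indeed, then $\phi\in H^1(\R)$ by (ii), so every sequence $\Psi(s_j)$ with
$|s_j|\to\infty$ has a subsequence converging in $\E_F$ to a point of $\bS$.

If $z=0$, then $\beta=0$ by Lemma~\ref{inclusion}. Otherwise let $\gamma=\max\Spec z$, and
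define the entire functions
\[
g(\zeta)=e^{i\gamma\zeta}z(\zeta),\qquad
g^*(\zeta)=\overline{g(\bar\zeta)},\qquad
W=a(gg^*).
\]
By \eqref{PW} and the choice of $\gamma$, the function $g$ satisfies the hypothesis of
Lemma~\ref{cancel}. On $\R$ we have $gg^*=|z|^2$. Hence $W$ is real and bounded on $\R$, and
$Wg=e^{i\gamma\zeta}f$ on $\R$ and therefore on $\C$. This product is bounded in $\C^+$ by
Lemma~\ref{inclusion} and \eqref{PW}.

By Lemma~\ref{cancel}, $W$ is bounded in $\C^+$. Since $W(\bar\zeta)=\overline{W(\zeta)}$, it is
bounded in $\C$, and so it is constant. The level sets of $a$ are discrete, so $gg^*$ is
constant too.

We may now apply Lemma~\ref{cancel} with $g^*$ in place of $W$. It shows that $g^*$ is bounded
in $\C^+$, which means that $g$ is bounded in the lower half-plane as well. Therefore $g$ is
constant and $\Spec z=\{\gamma\}$.

By Lemma~\ref{inclusion}, each $\beta(x,\cdot)$ is then $e^{-i\gamma t}$ times a polynomial in
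$t$. This polynomial is bounded, hence constant, and $\beta(x,t)=\phi(x)e^{-i\gamma t}$.
\end{proof}

\appendix
\section{Global Well-Posedness}

\begin{proof}[Proof of Theorem~\ref{wp}]
\emph{Local solutions.}
Let $f$ be continuous, and let $v$ solve $\ddot v=v''-m^2v+\delta(x)f(t)$ with zero data. With
$\lambda=\sqrt{\xi^2+m^2}$, the Fourier transform of $v$ in $x$ satisfies
\[
(\partial_t\pm i\lambda)\hat v(\xi,t)=e^{\pm i\lambda t}\int_0^te^{\mp i\lambda s}f(s)\,ds .
\]
For an interval $I$ of length at most $1$, the $L^2(d\xi)$ norm of
$\int_Ie^{\mp i\lambda s}f(s)\,ds$ is at most $C\norm{f}_{L^2(I)}$. To see this, use the
Cauchy--Schwarz inequality for $|\xi|\le1$, and Plancherel's theorem in $\lambda$ for
$|\xi|\ge1$. So $(v,\dot v)$ is continuous in $\E$, with norm at most $C|t|^{1/2}\sup|f|$ for
$|t|\le1$. The map $\psi\mapsto F(\psi(0))$ is Lipschitz on bounded subsets of $H^1(\R)$. The
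contraction principle now gives a unique local solution, on a time interval depending only on a
bound for $\norm{\Psi_0}_\E$.

\emph{Energy.}
Put $z=\psi(0,\cdot)$ and $H_0(\psi)=\frac12\int(|\dot\psi|^2+|\psi'|^2+m^2|\psi|^2)\,dx$. Let
$\psi_\ve$, $z_\ve$, $f_\ve$ be the mollifications in $t$ of $\psi$, $z$, $F(z)$. Take a test
function $h(t)\ge0$ supported in the interval of existence. Multiplying \eqref{momentum} for
$\psi_\ve$ by $h$ and integrating over the half-plane $x>0$, we find
\[
\int h\,|\dot z_\ve|^2\,dt\le m^2\int h\,|z_\ve|^2\,dt+2\int|\dot h|\,H_0(\psi_\ve)\,dt .
\]
The right side is bounded as $\ve\to0$, so $z\in H^1_{\rm loc}$. We can therefore pass to the
limit in the identity $\frac{d}{dt}H_0(\psi_\ve)=\Re(\overline{f_\ve}\,\dot z_\ve)$, obtaining
$\frac{d}{dt}H_0(\psi)=-\frac{d}{dt}U(z)$.

Finally, $|z|^2\le H_0(\psi)/m$ by \eqref{sobolev}. By \eqref{below}, the conserved energy
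$H_0(\psi)+U(z)$ is at least $A+(1-B/m)H_0(\psi)$. This bounds $\norm{\Psi(t)}_\E$ uniformly, and
so the solution is global.
\end{proof}

\end{document}
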